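\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\F{\mathbb{F}_2}
\def\RP{\mathbb{RP}}
\def\CP{\mathbb{CP}}
\def\fN{\mathfrak{N}}
\def\m{\mathfrak{m}}
\def\cA{\mathcal{A}}
\def\Sp{\mathrm{Sp}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\BO{B\mathrm{O}}
\DeclareMathOperator\Sq{Sq}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Gr{Gr}
\def\an#1{\langle #1\rangle}

\begin{document}

\title{Bordism classes of fibre bundles over the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
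We complete the solution of the Conner--Floyd fibring problem for $S^4$ in unoriented bordism. A class contains a smooth bundle over $S^4$ if and only if certain characteristic numbers, formed from Steenrod squares of Wu classes near the middle dimension, vanish. The structure group can then be taken to be $\Sp(1)$. In even dimensions the same criterion solves the problem for $S^3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

A fibre bundle structure restricts the characteristic numbers of the total space, and one would like to know all the restrictions imposed by a given base. Conner--Floyd~\cite{CoFl2} posed this problem for spheres: which classes in the unoriented bordism ring $\fN_*$ contain the total space of a smooth bundle over $S^k$? For $k=1$ they found that the Euler characteristic mod $2$ is the only obstruction. For $k=2$, Brown~\cite{Brow} showed that the only obstruction in dimension $n$ is $w_n$ if $n$ is even and $w_2w_{n-2}$ if $n$ is odd. Other bases were studied by Stong~\cite{Ston}. The oriented problem was taken up by Burdick~\cite{Burd}, Neumann~\cite{Neum} and Kahn~\cite{Kahn2}, and rationally for larger $k$ by Frenck and Reinhold~\cite{Fren}.

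To our knowledge, no complete answer in $\fN_*$ has been given for any $k\ge3$. O'Reilly~\cite{ORei} studied bundles over $S^4$ and $S^8$, and his work shows that the known conditions on the top Stiefel--Whitney classes no longer suffice. Kahn~\cite{Kahn1} found a stronger obstruction and answered all but one of the questions that remained for $S^4$.

The main result of this paper, Theorem~\ref{main}, finishes the case $k=4$. An $n$-dimensional class fibres over $S^4$ exactly when all its Stiefel--Whitney numbers divisible by a class
\[
 \Sq^i v_l,\qquad 2l>n-4,\quad i>l-4,
\]
vanish, where $v_l$ is the Wu class. For large $n$ this amounts to four independent conditions if $n$ is even and five if $n$ is odd. We also show that every such class is represented by a bundle associated with the Hopf fibration $S^7\to S^4$. For $S^3$ we obtain the full answer in even dimensions, but not in odd dimensions, see Remark~\ref{odd3}.

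The proof compares two ideals, one made of bundles we can construct and one cut out by the obstructions. The quotient by the first is generated by nine elements as a module over $\F[\RP^2]$. To see this we use four homogeneous fibres, among them $\SU(3)/\SO(3)$, and one identity for power series attached to involutions. The quotient by the second is torsion-free of rank at least nine, by calculations in dimensions $10$ and $15$. So the two ideals agree.

The power series technique goes back to Conner--Floyd~\cite{CoFl1} and Boardman~\cite{Boar}, and the use of $\RP^2$-bundles as generators of $\fN_*$ is known, see F\"uhring~\cite[\S 9]{Fueh}. We do not rely on \cite{Kahn1,ORei}, so we reprove their results on $S^4$ along the way. We have not matched our examples and obstructions with theirs one by one, and we claim no priority for them individually. What is new is the complete classification.

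\section{Fibring ideals and Wu numbers}
\label{s2}

This section defines the ideals compared in \S\ref{s3} and proves the inclusions between them that hold for formal reasons.

\subsection{Fibring ideals}
\label{s21}

Manifolds are smooth and closed, but need not be connected. Cohomology has coefficients in $\F$. We write $\rho=[\RP^2]\in\fN_2$.

\begin{dfn}
A class in $\fN_*$ \emph{fibres over} a manifold $B$ if it contains the total space of a smooth fibre bundle over $B$. For $k\ge1$ let $I^k\subset\fN_*$ consist of the classes that fibre over $S^k$. For a manifold $X$ with a smooth $\Sp(1)$-action put
\[
 E(X)=S^7\times_{\Sp(1)}X\longrightarrow S^4,
\]
and let $I^{\Sp}\subset I^4$ consist of the classes $[E(X)]$. Taking disjoint unions and products of fibres shows that $I^k$ and $I^{\Sp}$ are homogeneous ideals.
\end{dfn}

\begin{prop}
\label{base}
A class in\/ $I^k$ fibres over every connected manifold\/ $B$ with\/ $1\le\dim B\le k$. In particular, $I^{k+1}\subset I^k$.
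\end{prop}

\begin{proof}
After multiplying $B$ by a torus we may assume $\dim B=k$. Let $M\to S^k$ have fibre $F$. The fibre connected sum of $M$ and $B\times F$ is a bundle over $S^k\#B\cong B$, and it is bordant to $M\amalg(B\times F)$. Its disjoint union with a second copy of $B\times F$ represents $[M]$.
\end{proof}

\subsection{Wu numbers}
\label{s22}

Recall that the Wu classes $v_l(M)$ of an $n$-manifold are universal polynomials in its Stiefel--Whitney classes. They vanish for $2l>n$, and the total Wu class is multiplicative, see Milnor--Stasheff~\cite[\S 11]{MiSt}. For a class $y$ of degree $l$ put $\Sq_e y=\Sq^{l-e}y$. This is zero unless $0\le e\le l$.

\begin{dfn}
Let $e,e'\ge0$ and $\kappa\in H^{e+e'}(\BO)$. The \emph{Wu number} of an $n$-manifold $M$ is
\[
 \Phi_{e,e'}(\kappa)[M]=
 \begin{cases}
 \an{\kappa(TM)\cdot\Sq_e v_l(M),[M]} & \text{if $n-e'=2l\ge0$,}\\
 0 & \text{otherwise.}
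 \end{cases}
\]
It has \emph{type} $(e,e')$ and \emph{order} $e+e'$. Being a Stiefel--Whitney number, it is a bordism invariant. The only Wu number of order zero is $\Phi_{0,0}(1)=\chi\bmod2$.

Let $V^k\subset\fN_*$ be the common kernel of all Wu numbers with $e,e'<k$. Let $V^k(r)\supset V^k$ be the common kernel of those among them of order at most $r$.
\end{dfn}

\begin{prop}
\label{necessary}
We have\/ $I^k\subset V^k$.
\end{prop}

\begin{proof}
Let $M^n\to S^k$ be a bundle with fibre $F$ and let $n-2l<k$. The normal bundle of $F$ is trivial and $2l>\dim F$, so $v_l(M)|_F=v_l(F)=0$. Hence $v_l(M)$ is pulled back from the quotient $M/F$. As $M\setminus F\cong\R^k\times F$, this quotient is the $k$-fold suspension of $F_+$. Thus $v_l(M)$ is the pullback of the suspension of a class $y\in H^{l-k}(F)$. If $e<k$, then $\Sq^{l-e}y=0$ for degree reasons, and so $\Sq_ev_l(M)=0$.
\end{proof}

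The Cartan formula reads $\Sq_e(y\times y')=\sum_{e_1+e_2=e}\Sq_{e_1}y\times\Sq_{e_2}y'$. Write the Whitney coproduct of $\kappa$ as a sum of homogeneous terms $\kappa_1\otimes\kappa_2$. Then
\begin{equation}
\label{cartan}
 \Phi_{e,e'}(\kappa)[M_1\times M_2]
 =\sum\Phi_{e_1,e_1'}(\kappa_1)[M_1]\cdot\Phi_{e_2,e_2'}(\kappa_2)[M_2].
\end{equation}
The sum runs over these terms and over all $e_i,e_i'\ge0$ with $e_1+e_2=e$, $e_1'+e_2'=e'$ and $e_i+e_i'=\deg\kappa_i$.

\begin{prop}
\label{saturated}
Let\/ $\alpha\in\fN_n$.
\begin{enumerate}
\item[(a)] If\/ $\alpha\in V^k(r-1)$, then every Wu number of order\/ $r$ with\/ $e,e'<k$ takes the same value on\/ $\alpha$ and on\/ $\rho\alpha$.
\item[(b)] We have\/ $\rho\alpha\in V^k(r)$ if and only if\/ $\alpha\in V^k(r)$. In particular, $\fN_*/V^k$ is a torsion-free\/ $\F[\rho]$-module.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M_2=\RP^2$ in \eqref{cartan}. As $\chi(\RP^2)=1$, the terms with $e_2=e_2'=0$ contribute $\Phi_{e,e'}(\kappa)[\alpha]$. Every other term contains a Wu number of $\alpha$ of smaller order, with $e_1\le e$ and $e_1'\le e'$. This proves (a), and (b) follows by induction on $r$.
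\end{proof}

\section{Main results}
\label{s3}

\subsection{The classification}
\label{s31}

By \S\ref{s2} we have $I^{\Sp}\subset I^4\subset V^4\subset V^3$ and $I^4\subset I^3\subset V^3$. Define a graded algebra
\[
 R=\F[a,b,c,f]\big/\bigl(a^2,\ b^2+ac,\ c^2,\ af,\ bf,\ cf,\ f^2\bigr),
\]
where $a,b,c,f$ have degrees $4,5,6,11$. It is spanned by the nine monomials
\begin{equation}
\label{nine}
 1,\ a,\ c,\ ac\qquad\text{and}\qquad b,\ ab,\ bc,\ f,\ abc,
\end{equation}
of degrees $0,4,6,10$ and $5,9,11,11,15$.

\begin{thm}
\label{main}
For every\/ $n$ and every\/ $\alpha\in\fN_n$ the following are equivalent.
\begin{enumerate}
\item[(a)] The class\/ $\alpha$ fibres over\/ $S^4$.
\item[(b)] We have\/ $\alpha=[S^7\times_{\Sp(1)}X]$ for a closed\/ $\Sp(1)$-manifold\/ $X$.
\item[(c)] All Wu numbers\/ $\Phi_{e,e'}(\kappa)[\alpha]$ with\/ $e,e'\le3$ vanish.
\end{enumerate}
If\/ $n$ is even, they are also equivalent to each of the following.
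\begin{enumerate}
\item[(d)] The class\/ $\alpha$ fibres over\/ $S^3$.
\item[(e)] All Wu numbers\/ $\Phi_{e,e'}(\kappa)[\alpha]$ with\/ $e,e'\le2$ vanish.
\end{enumerate}
Moreover, $\fN_*/I^4$ is a free\/ $\F[\rho]$-module on nine generators, of degrees
\[
 0,\ 4,\ 5,\ 6,\ 9,\ 10,\ 11,\ 11,\ 15,
\]
and there is an isomorphism of graded algebras\/ $\fN_*/(I^4,\rho)\cong R$.
\end{thm}

We deduce this from an upper and a lower bound, which are proved in \S\ref{s4} and \S\ref{s5}.

\begin{thm}
\label{bounds}
\begin{enumerate}
\item[(a)] \textup{(Constructions)} There is a surjection of graded algebras\/ $R\to\fN_*/(I^{\Sp},\rho)$.
\item[(b)] \textup{(Even obstructions)} We have\/ $\dim(\fN_*/V^3)_{10}\ge4$.
\item[(c)] \textup{(Odd obstructions)} We have\/ $\dim(\fN_*/V^4)_{15}\ge5$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Let $L$ be the free graded $\F[\rho]$-module on the nine symbols \eqref{nine}. By Theorem~\ref{bounds}(a) and the graded Nakayama lemma there are surjections
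\begin{equation}
\label{chain}
 L\longrightarrow\fN_*/I^{\Sp}\longrightarrow\fN_*/I^4\longrightarrow\fN_*/V^4\longrightarrow\fN_*/V^3.
\end{equation}
For $n\ge15$ the dimension of $L_n$ is $4$ if $n$ is even and $5$ if $n$ is odd. Multiplication by $\rho$ is injective on $\fN_*/V^k$ by Proposition~\ref{saturated}(b). So Theorem~\ref{bounds}(b),(c) show that $L_n\to(\fN_*/V^3)_n$ is bijective for even $n\ge15$ and that $L_n\to(\fN_*/V^4)_n$ is bijective for odd $n\ge15$.

An element of either kernel in a lower degree is therefore killed by a power of $\rho$, and so is zero as $L$ is free. Hence the first three maps in \eqref{chain} are bijective in all degrees, and the last is bijective in even degrees. This proves the equivalences and the freeness. It also shows that $\fN_*/(I^4,\rho)\cong L/\rho L$ has dimension nine, so the surjection from $R$ is an isomorphism.
\end{proof}

Table~\ref{codim} lists the resulting number of independent obstructions.

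\begin{table}[htb]
\centering
\begin{tabular}{|l||c|c|c|c||c|c|c|c|c|}
\hline
 & \multicolumn{4}{c||}{$n$ even} & \multicolumn{5}{c|}{$n$ odd}\\\hline
$n$ & $0,2$ & $4$ & $6,8$ & $\ge10$ & $1,3$ & $5,7$ & $9$ & $11,13$ & $\ge15$\\\hline
codimension & $1$ & $2$ & $3$ & $4$ & $0$ & $1$ & $2$ & $4$ & $5$\\\hline
\end{tabular}
\caption{The codimension in $\fN_n$ of the classes that fibre over $S^4$.}
\label{codim}
\end{table}

\subsection{Applications}
\label{s32}

By Proposition~\ref{base}, a class satisfying Theorem~\ref{main}(c) fibres over every connected manifold of dimension $1$, $2$, $3$ or $4$. Here are two further consequences. Let $W=\SU(3)/\SO(3)$ be the Wu manifold and put $\omega=[W]\in\fN_5$.

\begin{cor}
Let\/ $n>0$ with\/ $n+1$ not a power of two. Some indecomposable class in\/ $\fN_n$ fibres over\/ $S^4$ if and only if\/ $n\notin\{2,4,5,6,11\}$.
\end{cor}

\begin{proof}
All relations of $R$ are decomposable. So by Theorem~\ref{main} the indecomposables of the algebra $\fN_*/I^4$ lie exactly in degrees $2,4,5,6,11$.
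\end{proof}

\begin{cor}
A product of four manifolds of even Euler characteristic is bordant to a bundle over\/ $S^4$. Three factors are not enough, since\/ $\omega^3\notin I^4$.
\end{cor}

\begin{proof}
The Wu numbers of order one are $w_1v_l^2=\Sq^1(v_l^2)=0$ in dimension $2l+1$ and $w_1\Sq^{l-1}v_l=\Sq^1\Sq^{l-1}v_l=l\,v_l^2$ in dimension $2l$. So all Wu numbers of order at most one vanish when $\chi$ is even. By \eqref{cartan}, those of order at most seven vanish on a fourfold product, and Theorem~\ref{main}(c) holds. The last claim follows from \eqref{wupowers} below.
\end{proof}

\begin{rem}
\label{odd3}
For odd $n\ge5$, the inclusions $I^4\subset I^3\subset I^2$ and Brown's theorem show that $I^3$ has codimension between one and five in $\fN_n$. We do not determine it for odd $n\ge9$.
\end{rem}

\section{Construction of bundles over $S^4$}
\label{s4}

In this section we identify $\fN_*/(\rho)$ with a polynomial ring by means of a genus. We then calculate this genus on enough bundles $E(X)$ to prove Theorem~\ref{bounds}(a).

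\subsection{Background on genera}
\label{s41}

Let $\Lambda$ be the polynomial algebra over $\F$ on variables $\beta_n$ of degree $n$, for $n\ge4$ with $n+1$ not a power of two. Put $\beta_n=0$ for all other $n$, and let $\m\subset\Lambda$ be the augmentation ideal. Define
\[
 Q(x)=1+\sum\nolimits_n\beta_nx^n,\qquad g(x)=Q(x)/x.
\]
For a real vector bundle $U$ with formal roots $t_i$, so that $w(U)=\prod(1+t_i)$, put $Q(U)=\prod Q(t_i)$ and $s_n(U)=\sum t_i^n$. We obtain a homomorphism of graded rings
\[
 \varphi\colon\fN_*\longrightarrow\Lambda,\qquad\varphi[M]=\an{Q(TM),[M]}.
\]

By Thom~\cite{Thom}, $\fN_*$ is a polynomial algebra with one generator in each degree $n$ such that $n+1$ is not a power of two, and any class with $s_n\ne0$ can serve as this generator. For $M$ of such a dimension $n\ge4$ we have $\varphi[M]\equiv s_n[M]\beta_n\bmod\m^2$. Also $\varphi(\rho)=0$, since $\Lambda_2=0$. Hence $\varphi$ induces isomorphisms $\fN_*/(\rho)\cong\Lambda$ and
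\[
 \fN_*/(I^{\Sp},\rho)\cong C:=\Lambda/\varphi(I^{\Sp}).
\]
We abbreviate $a=\beta_4$, $b=\beta_5$, $c=\beta_6$ and $f=\beta_{11}$.

We need the standard formula for integration over a real projective bundle $\pi\colon P(L_1\oplus\cdots\oplus L_m)\to B$. Let $x_i=w_1(L_i)$, let $\lambda$ be the tautological line bundle, and let $t=w_1(\lambda)$. The vertical tangent bundle satisfies $T_v\oplus\R\cong\bigoplus_i\lambda\otimes L_i$, and $\pi_!G(t)=\sum_iG(x_i)/\prod_{j\ne i}(x_i+x_j)$ for every power series $G$. Therefore
\begin{equation}
\label{push}
 \pi_!\bigl(Q(T_v)G(t)\bigr)=\sum_iG(x_i)\prod_{j\ne i}g(x_i+x_j).
\end{equation}
We use this only over products of copies of $\RP^\infty$, where the denominators are not zero divisors.

\subsection{Four homogeneous fibres}
\label{s42}

Let $\eta=S^7\times_{\Sp(1)}\HH$ be the Hopf bundle over $S^4$. Then $w(\eta)=1+u$, where $u$ generates $H^4(S^4)$. For every real vector bundle $U$ on a space over $S^4$ we have
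\begin{equation}
\label{hopf}
 Q(\eta\otimes_\R U)=1\quad\text{in degrees less than }16.
\end{equation}
It suffices to check this for the universal $\Sp(1)$-bundle. Restriction to the centre $\Z_2\subset\Sp(1)$ is injective in cohomology and splits $\eta$ into four copies of a line bundle $\sigma$. So $Q(\eta\otimes U)$ restricts to $Q(\sigma\otimes U)^4$, and $Q(x)=1+O(x^4)$ gives \eqref{hopf}.

\begin{prop}
\label{four}
Let\/ $\Sp(1)=\SU(2)$ act on\/ $\R^5=\HH\oplus\R$ and on\/ $\C^3=\HH\oplus\C$. For the induced actions on\/ $\RP^4$, $\CP^2$, $W$ and the Grassmannian\/ $\Gr_2(\R^5)$ we have
\begin{align*}
 \varphi[E(\RP^4)]&=\beta_8, & \varphi[E(\CP^2)]&=a^2,\\
 \varphi[E(W)]&=\beta_9+ab, & \varphi[E(\Gr_2(\R^5))]&=b^2+ac.
\end{align*}
\end{prop}

\begin{proof}
As $TS^4$ is stably trivial, $\varphi[E(X)]=\an{Q(T_v),[E(X)]}$ in each case.
\smallskip

\noindent\emph{The fibre $\RP^4$.}
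The total space is $P=P(\eta\oplus\R)$, and $Q(T_v)=Q(t)$ by \eqref{hopf}. The relation $t(t^4+u)=0$ gives $t^8=ut^4\ne0$. So the genus is $\beta_8$.
\smallskip

\noindent\emph{The fibre $\CP^2$.}
The bundle $T_v$ is complex, so its formal roots come in equal pairs $t_i,t_i$, with $w_2(T_v)=\sum t_i^2$. The degree $8$ part of $Q(T_v)=\prod Q(t_i)^2$ is thus $a^2w_2(T_v)^4$. Let $z$ be the mod $2$ hyperplane class. Then $w_2(T_v)=3z=z$ and $z(z^2+u)=0$, so $z^4=uz^2\ne0$.
\smallskip

\noindent\emph{The fibre $W$.}
On $E(W)$ the structure group of $\eta\oplus\C$ reduces to $\SO(3)$. This gives an oriented bundle $U$ of rank $3$ with $U\otimes\C\cong\eta\oplus\C$ and $T_v\oplus\R\cong\Sym^2U$. The roots of $U$ satisfy $t_1+t_2+t_3=0$. Those of $\Sym^2U$ are therefore $t_1,t_2,t_3,0,0,0$, so $w(T_v)=w(U)$.

Write $w_i=w_i(U)$. From $w(U)^2=1+u$ we get $w_2^2=u$ and $w_3^2=0$. The degree $9$ part of $Q(U)$ is $\beta_9s_9+ab(s_4s_5+s_9)$. Newton's identities give $s_4=0$ and $s_9=w_2^3w_3+w_3^3=uw_2w_3$. This is non-zero because $w_2w_3[W]=1$.
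\smallskip

\noindent\emph{The fibre $\Gr_2(\R^5)$.}
Let $S$ be the tautological plane bundle, with roots $t_1,t_2$. We have $T_v\oplus(S\otimes S)\cong S\otimes(\eta\oplus\R)$. By \eqref{hopf}, $Q(T_v)=Q(t_1)Q(t_2)Q(t_1+t_2)^{-2}$, whose degree $10$ part is
\[
 G=\beta_{10}(t_1^{10}+t_2^{10})+ac(t_1^4t_2^6+t_1^6t_2^4)+b^2\bigl(t_1^5t_2^5+(t_1+t_2)^{10}\bigr).
\]
The manifold of ordered pairs of orthogonal lines in $\eta\oplus\R$ is the $\RP^1$-bundle $P(S)$, on whose fibres $t_1$ integrates to $1$. It is also the hypersurface in $P\times_{S^4}P$ dual to $t_1+t_2$. So the genus is the value of $t_1(t_1+t_2)G$ on $P\times_{S^4}P$.

There $t_i^5=ut_i$, and the only non-zero monomials $t_1^it_2^j$ of degree $12$ are $t_1^8t_2^4$ and $t_1^4t_2^8$. Writing $G=\sum G_{i,j}t_1^it_2^j$, the genus is
\[
 G_{6,4}+G_{7,3}+G_{2,8}+G_{3,7}=ac+b^2.\qedhere
\]
\end{proof}

\subsection{Power series of involutions}
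\label{s43}

The remaining bundles come from the fibration $\RP^7\to S^4$. We write $[x^i]h$ for the coefficient of $x^i$ in a series $h$.

\begin{dfn}
Let $X$ be a manifold with a smooth involution, and let $\pi\colon S^\infty\times_{\Z_2}X\to\RP^\infty$ be the associated bundle. Its \emph{series} is
\[
 h_X(x)=\pi_!Q(T_v)\in\Lambda[[x]],
\]
where $x$ generates $H^1(\RP^\infty)$. Let $\cA\subset\Lambda[[x]]$ be the set of finite sums of such series.
\end{dfn}

Products of involutions multiply the series, and a trivial involution has $h_X=\varphi[X]$. As $\varphi$ is onto, $\cA$ is a $\Lambda$-subalgebra.

Expand $g(x+y)=\sum_{j\ge0}g_j(x)y^j$, so that $g_0=g$ and
\begin{equation}
\label{gj}
 g_j(x)=x^{-j-1}+\sum\nolimits_n\tbinom{n-1}{j}\beta_nx^{n-1-j}.
\end{equation}

\begin{prop}
\label{series}
\begin{enumerate}
\item[(a)] If\/ $h\in\cA$, then\/ $[x^7]h\in\varphi(I^{\Sp})$.
\item[(b)] If\/ $h\in\cA$, then\/ $\Delta h:=g\cdot(h-h(0))$ lies in\/ $\cA$.
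\item[(c)] For every\/ $j\ge0$ the algebra\/ $\cA$ contains
\begin{equation}
\label{rj}
 r_j=g\,g_j+g_{j+1}+\sum\nolimits_{n\le j}\beta_n\,g_{j+1-n}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(a) The manifold $S^7\times_{\Z_2}X$ equals $E(\Sp(1)\times_{\Z_2}X)$, so its class lies in $I^{\Sp}$. It is also an $X$-bundle over $\RP^7$, so its genus is $[x^7]\bigl(Q(x)^8h_X\bigr)=[x^7]h_X$.

(b) We use the construction $\Gamma$ of Conner--Floyd~\cite{CoFl1}. Let $\tau$ be the involution of $X$. Put $\Gamma X=(S^1\times X)/\bigl((z,p)\sim(-z,\tau p)\bigr)$, with the involution induced by a reflection of $S^1$. Let $\sigma\to\RP^\infty$ be the universal line bundle. Then $S^\infty\times_{\Z_2}\Gamma X$ is the $X$-bundle over $P(\sigma\oplus\R)$ associated with the tautological line bundle. Now \eqref{push} gives $h_{\Gamma X}=g\cdot(h_X(x)+h_X(0))=\Delta h_X$.

(c) Apply \eqref{push} with $G=1$ to three line bundles with classes $x,y,0$. We obtain the power series
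\[
 r(x,y)=g(x)g(x+y)+g(y)\bigl(g(x)+g(x+y)\bigr)\in\Lambda[[x,y]],
\]
whose coefficient of $y^j$ is \eqref{rj}. Let $X_j$ be the bundle $P(\R\oplus\lambda\oplus\R)$ over $\RP^j$, with the involution that changes the sign of the first summand. Its series is $[y^j]\bigl(Q(y)^{j+1}r(x,y)\bigr)$. This is $r_j$ plus a $\Lambda$-linear combination of $r_0,\ldots,r_{j-1}$, so (c) follows by induction.
\end{proof}

\begin{prop}
\label{generators}
Let\/ $n\ge4$ with\/ $n+1$ not a power of two.
\begin{enumerate}
\item[(a)] There is\/ $h\in\cA$ with\/ $h(0)=0$ and\/ $[x]h\equiv\beta_n\bmod\m^2$.
\item[(b)] If\/ $n\ge12$, then\/ $\beta_n\in\varphi(I^{\Sp})+\m^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{gj} and \eqref{rj}, all coefficients of $r_j$ lie in $\m$, and for $n\ge j+2$ we have
\[
 [x^{n-2-j}]r_j\equiv\Bigl(1+\tbinom{n-1}{j}+\tbinom{n-1}{j+1}\Bigr)\beta_n
 =\Bigl(1+\tbinom{n}{j+1}\Bigr)\beta_n\mod\m^2.
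\]
Let $2^\nu$ be the largest power of two dividing $n+1$. Put $j=2^\nu-1$ and $i=n-1-2^\nu$. Since $n+1\ge3\cdot2^\nu$, we have $i\ge(2n-4)/3$. So $i\ge1$, and $i\ge7$ if $n\ge12$. The binary digit of $n$ in position $\nu$ is zero, so $\binom{n}{2^\nu}$ is even and $[x^i]r_j\equiv\beta_n$.

On series with coefficients in $\m$ we have $\Delta h\equiv(h-h(0))/x\bmod\m^2$. For (a), take $\Delta^{i-1}r_j$ and subtract its constant term. For (b), apply Proposition~\ref{series}(a) to $\Delta^{i-7}r_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{bounds}(a)}
\label{s44}

We calculate in $C$ and in $C((x))$. By Proposition~\ref{four},
\begin{equation}
\label{low}
 \beta_8=0,\qquad a^2=0,\qquad\beta_9=ab,\qquad b^2=ac.
\end{equation}
Substituting into \eqref{gj} gives
\begin{align*}
 g&=x^{-1}+ax^3+bx^4+cx^5+abx^8+\beta_{10}x^9+fx^{10}+O(x^{11}),\\
 g_1&=x^{-2}+ax^2+cx^4+\beta_{10}x^8+O(x^{10}),\\
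 g_3&=x^{-4}+a+O(x^8),\\
 g_4&=x^{-5}+b+cx+O(x^7).
\end{align*}
By Proposition~\ref{series}(a), the coefficient of $x^7$ in every element of $\cA$ is zero in $C$. We use this three times.

First, we have
\begin{align*}
 r_0=g^2+g_1&=ax^2+cx^4+(\beta_{10}+b^2)x^8+O(x^{10}),\\
 \Delta r_0=g\,r_0&=ax+cx^3+abx^6+(\beta_{10}+b^2)x^7+O(x^8).
\end{align*}
Hence $\beta_{10}=b^2$. Together with \eqref{low} and Proposition~\ref{generators}(b), this shows by induction on the degree that $a,b,c,f$ generate $C$.

Second, $[x^7](r_0\cdot\Delta r_0)=c^2$, so $c^2=0$.

Third, using $\beta_{10}=b^2=ac$ we find
\[
 r_3=g\,g_3+g_4=(\beta_{10}+ac)x^5+fx^6+O(x^7)=fx^6+O(x^7).
\]
For $h\in\cA$ with $h(0)=0$ it follows that $f\cdot[x]h=[x^7](r_3h)=0$. The coefficients $[x]h$ constructed in Proposition~\ref{generators}(a) are homogeneous and span $\m/\m^2$, so they generate the ideal $\m$. Therefore $af=bf=cf=f^2=0$.

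Thus $a,b,c,f$ generate $C$ and satisfy all the defining relations of $R$.\hfill\qedsymbol

\section{Independence of the obstructions}
\label{s5}

We now prove the lower bounds in Theorem~\ref{bounds}. Besides the Wu manifold we use the $11$-manifold $Y=P(\lambda\oplus\R^7)$, where $\lambda$ is the tautological line bundle over $\RP^4$. The characteristic numbers needed here are calculated in Appendix~\ref{sA}.

\subsection{Proof of Theorem~\ref{bounds}(b)}

As $\dim\fN_6=3$, it suffices to show that if
\[
 \alpha=\rho^2\xi+\varepsilon\omega^2\in V^3,\qquad\xi\in\fN_6,\quad\varepsilon\in\F,
\]
then $\xi=0$ and $\varepsilon=0$.

By \eqref{wupowers} we have $\omega^2\in V^3(2)$. Hence $\rho^2\xi\in V^3(2)$, and $\xi\in V^3(2)$ by Proposition~\ref{saturated}(b). In dimension $6$ the Wu numbers $\Phi_{0,0}(1)$, $\Phi_{0,2}(w_1^2)$, $\Phi_{0,2}(w_2)$ are $\chi$, $w_1^2v_2^2$, $w_2v_2^2$. These detect $\fN_6$ by Table~\ref{six}, so $\xi=0$. Then $\varepsilon=\Phi_{2,2}(w_4)[\alpha]=0$ by \eqref{wupowers}.\hfill\qedsymbol

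\subsection{Proof of Theorem~\ref{bounds}(c)}

It suffices to show that if
\[
 \alpha=\rho^2\gamma+\varepsilon\omega^3\in V^4,\qquad\gamma=\omega\xi+\delta[Y],\qquad\xi\in\fN_6,\quad\delta,\varepsilon\in\F,
\]
then $\xi=0$ and $\delta=\varepsilon=0$.

By \eqref{wupowers} we have $\omega^3\in V^4(5)$, so $\gamma\in V^4(5)$ by Proposition~\ref{saturated}(b). In particular, $\Phi_{1,1}(w_2)$, $\Phi_{1,3}(w_1^2w_2)$ and $\Phi_{1,3}(w_4)$ vanish on $\gamma$. They vanish on $Y$ by \eqref{ynumbers}. By \eqref{wutimes} their values on $\omega\xi$ are the numbers $\chi$, $w_1^2v_2^2$, $w_2v_2^2$ of $\xi$. So $\xi=0$ by Table~\ref{six}.

Since $\gamma\in V^4(5)$, Proposition~\ref{saturated} shows that the Wu numbers of type $(3,3)$ agree on $\gamma$ and on $\rho^2\gamma$. Thus
\[
 0=\Phi_{3,3}(\kappa)[\alpha]=\delta\,\Phi_{3,3}(\kappa)[Y]+\varepsilon\,\Phi_{3,3}(\kappa)[W^3]
\]
for all $\kappa\in H^6(\BO)$. By \eqref{wupowers} and \eqref{ynumbers}, taking $\kappa=w_2^3$ gives $\delta=0$, and then $\kappa=w_6$ gives $\varepsilon=0$.\hfill\qedsymbol

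\appendix

\section{Wu numbers of the test manifolds}
\label{sA}

This appendix contains the calculations used in \S\ref{s5}.

\subsection{Six-manifolds}

The total Wu classes of $\RP^2$, $\RP^4$, $\RP^6$ are $1+t$, $1+t+t^2$, $1+t+t^3$. Together with $w_1=v_1$ and $w_2=v_2+v_1^2$ this gives Table~\ref{six}, in which $s,t,t_i$ denote the generators of the cohomology of the factors. The matrix of numbers is invertible and $\dim\fN_6=3$, so the three numbers detect $\fN_6$.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c||c|c|c|}
\hline
 & $v_2$ & $\chi$ & $w_1^2v_2^2$ & $w_2v_2^2$\\\hline
$\RP^6$ & $0$ & $1$ & $0$ & $0$\\\hline
$\RP^4\times\RP^2$ & $s^2+st$ & $1$ & $0$ & $1$\\\hline
$\RP^2\times\RP^2\times\RP^2$ & $t_1t_2+t_1t_3+t_2t_3$ & $1$ & $1$ & $1$\\\hline
\end{tabular}
\caption{Three characteristic numbers that detect $\fN_6$.}
\label{six}
\end{table}

\subsection{Products with the Wu manifold}

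Recall that $H^*(W)$ has the basis $1,p,q,pq$, where $p=w_2(W)$ and $q=w_3(W)$. We have $w(W)=1+p+q$, $v(W)=1+p$, $p^2=0$ and $\Sq p=p+q$.

The top non-zero Wu class of $W^j$ is $v_{2j}=p_1\cdots p_j$. It satisfies $\Sq_ev_{2j}=0$ for $e<j$ and $\Sq_jv_{2j}=q_1\cdots q_j$. For $j=2,3$ it is the only non-zero $v_l$ with $5j-2l\le j$. So among the Wu numbers of $W^j$ with $e,e'\le j$, only those of type $(j,j)$ can be non-zero, and $\Phi_{j,j}(\kappa)[W^j]$ is the coefficient of $p_1\cdots p_j$ in $\kappa(TW^j)$. Since $w_2(W^j)^2=0$, we obtain
\begin{equation}
\label{wupowers}
\begin{aligned}
 \omega^2&\in V^3(3), & \Phi_{2,2}(w_4)[W^2]&=1,\\
 \omega^3&\in V^4(5), & \Phi_{3,3}(w_6)[W^3]&=1, & \Phi_{3,3}(w_2^3)[W^3]&=0.
\end{aligned}
\end{equation}

Next let $X$ be a $6$-manifold. On $W\times X$ we have $v_5=p\,v_3(X)$ and $v_4=p\,v_2(X)$. Hence $\Sq_1v_5=q\,v_3(X)^2$ and $\Sq_1v_4=q\,v_2(X)^2$. The coefficients of $p$ in the classes $w_2$, $w_1^2w_2$, $w_4$ of $W\times X$ are $1$, $w_1(X)^2$, $w_2(X)$. Therefore
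\begin{equation}
\label{wutimes}
\begin{aligned}
 \Phi_{1,1}(w_2)[W\times X]&=\chi(X)\bmod2,\\
 \Phi_{1,3}(w_1^2w_2)[W\times X]&=w_1^2v_2^2[X],\\
 \Phi_{1,3}(w_4)[W\times X]&=w_2v_2^2[X].
\end{aligned}
\end{equation}

\subsection{The manifold $Y$}

We have $H^*(Y)=\F[s,t]/(s^5,\,t^7(t+s))$. So $s^it^{11-i}$ evaluates to $1$ for $0\le i\le4$ and to $0$ otherwise. From $w(Y)=(1+s)^5(1+t)^7(1+t+s)$ we find
\[
 w_1=0,\qquad w_2=s(s+t),\qquad w_4=st^3+s^2t^2+s^4.
\]
As $Y$ is orientable, $v_5=0$ and $v_4=w_4+w_2^2=st^3$. Hence
\[
 \Sq_1v_4=\Sq^3v_4=st^5(s+t),\qquad\Sq_3v_4=\Sq^1v_4=st^3(s+t).
\]
The product of $st^5(s+t)$ with $s^it^{4-i}$ is non-zero only for $i=3$, and that monomial does not occur in $w_4$. Also $w_2^3\,\Sq_3v_4=s^4t^3(s+t)^4=s^4t^7$. We conclude that
\begin{equation}
\label{ynumbers}
\begin{gathered}
 \Phi_{1,1}(w_2)[Y]=\Phi_{1,3}(w_1^2w_2)[Y]=\Phi_{1,3}(w_4)[Y]=0,\\
 \Phi_{3,3}(w_2^3)[Y]=1.
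\end{gathered}
\end{equation}

\end{document}
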